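\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathrm F}
\newcommand{\bF}{\mathbf F}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\hc}{\mathbf h_c}
\newcommand{\hb}{\hat\beta}
\newcommand{\hh}{\hat h}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

\title[Weak coupling universality for the pinning model]{Accuracy and range of weak coupling universality for the pinning model}
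\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study disordered pinning models with return exponent $\alpha\in(\frac12,1]$ at weak coupling. For $\alpha<1$, Caravenna, Toninelli and Torri identified the leading order of the free energy and of the critical curve in terms of a continuum model. For power law return times we show that, after an explicit renormalization of the disorder strength, the discrete and continuum free energies agree up to a shift of the pinning parameter of the order of the inverse correlation length. The estimate is uniform across the phase transition and its order cannot be improved. It yields explicit correction terms for the critical curve. We also extend the leading order result to the whole domain of attraction of the $\alpha$-stable law, with no concentration assumption on the disorder, and we find the exact asymptotics of the critical curve for $\alpha=1$.
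\end{abstract}

\maketitle

\section{Introduction and motivation}

When disorder is relevant, a weakly disordered system should be described on large scales by a continuum model which forgets most microscopic details \cite{CSZ}. For pinning models this was confirmed, at leading order, by Caravenna, Toninelli and Torri \cite{CTT}. We ask how accurate the description is and for which models it holds. This section presents our answers for the critical curve. The full statements follow in Section~\ref{sec:main}.

Let $(\tau,\P)$ be a renewal process started at $0$, viewed as a subset of $\N_0=\N\cup\{0\}$, and let $((\omega_n)_{n\ge0},\bbP)$ be i.i.d.\ charges. We write $K(n)=\P(\tau_1=n)$, $\bar K(n)=\P(\tau_1>n)$ and $u(n)=\P(n\in\tau)$. Our standing assumptions are the following.
\begin{itemize}
\item The law $K$ is aperiodic and, for some slowly varying function $L$,
\begin{equation}\label{tail}
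\bar K(n)\sim\frac{L(n)}{\alpha\,n^\alpha}.
\end{equation}
\item With $\Lambda(\beta)=\log\bbE e^{\beta\omega_1}$,
\begin{equation}\label{dis}
\bbE\omega_1=0,\qquad\bbE\omega_1^2=1,\qquad\Lambda(\beta_0)<\infty\ \text{ for some }\beta_0>0.
\end{equation}
\end{itemize}
The free energy and the critical curve are
\[
\F(\beta,h)=\lim_{n\to\infty}\frac1n\log\E\Big[e^{\sum_{i=1}^n(\beta\omega_i-\Lambda(\beta)+h)\ind_{i\in\tau}}\Big],\qquad
h_c(\beta)=\sup\{h:\F(\beta,h)=0\}.
\]

It is customary to assume that $\Lambda$ is finite on both sides of the origin and that
\begin{equation}\label{local}
K(n)\sim L(n)\,n^{-1-\alpha}.
\end{equation}
In that setting the following is known as $\beta\downarrow0$.
\begin{itemize}
\item For $\alpha<\frac12$, $h_c(\beta)$ eventually vanishes \cite{A}. The marginal case $\alpha=\frac12$ is studied in \cite{BL}.
\item For $\alpha>1$, $h_c(\beta)\sim\frac{\alpha}{2(1+\alpha)\E[\tau_1]}\beta^2$, see \cite{BCPSZ}.
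\item For $\alpha\in(\frac12,1)$, the order of $h_c(\beta)$ was found in \cite{A,AZ,DGLT}. Under a H\"older condition on $u$ and a concentration inequality for $\omega$, it is shown in \cite{CTT} that
\begin{equation}\label{leading}
h_c(\beta)\sim m_\alpha\,\tilde L_\alpha(1/\beta)\,\beta^{\frac{2\alpha}{2\alpha-1}},
\end{equation}
with $m_\alpha\in(0,\infty)$ universal and $\tilde L_\alpha$ slowly varying. The proof gives no error bound.
\end{itemize}

Our results are best expressed through the correlation length
\begin{equation}\label{Nbeta}
N_\beta=\min\Big\{N:\ \sigma^2\sum_{n=1}^Nu(n)^2\ge1\Big\},\qquad\sigma^2=\sigma(\beta)^2=e^{\Lambda(2\beta)-2\Lambda(\beta)}-1.
\end{equation}
The main one (Theorem~\ref{th:rate}) implies that, for power law return times with $\alpha\in(\frac12,1)$,
\begin{equation}\label{intro}
h_c(\beta)=c_\alpha\,L\,N_\beta^{-\alpha}+O(N_\beta^{-1}),
\end{equation}
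with $c_\alpha$ universal. Thus all corrections to \eqref{leading} larger than $N_\beta^{-1}$ come from a second moment computation. For instance, the first correction for $\alpha<\frac34$ is proportional to $\bbE\omega_1^3$.

We then show that \eqref{leading} holds under \eqref{tail} and \eqref{dis} alone (Theorem~\ref{th:min}). Both extra hypotheses of \cite{CTT} can be dropped, and so can \eqref{local}. Finally we treat the exponent $\alpha=1$, which is covered by neither \cite{BCPSZ} nor \cite{CTT} (Theorem~\ref{th:one}): under \eqref{local},
\begin{equation}\label{one}
h_c(\beta)\sim\frac{\beta^2}{4\,\E[\tau_1\wedge N_\beta]}.
\end{equation}
For example, $K(n)\sim Ln^{-2}$ with $L$ constant gives $h_c(\beta)\sim\beta^2/(8L\log(1/\beta))$.

The proof of \eqref{intro} replaces the coarse-graining of \cite{BdH,CTT} by interpolation. We change the law of the charges, then the law of the renewal, then the lattice spacing. Each time the derivative of the free energy is at most $C/N_\beta$ times the contact density, however small that density is. As in the differential inequality method of Aizenman and Grimmett \cite{AG}, this controls the displacement of the critical point. The other two theorems rest on a delocalization criterion involving moments of order close to $1/(1+\alpha)$. It builds on the fractional moment method of \cite{T,DGLT} and on its sharp use for $\alpha>1$ in \cite{BCPSZ}.

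\section{Main results}\label{sec:main}

\subsection{Discrete and continuum models}
From now on $\alpha\in(\frac12,1]$. By the usual super-additivity argument \cite[Chapter 4]{G}, the limit defining $\F$ exists a.s.\ and in $L^1$, and is unchanged if the endpoint is pinned. It is non-negative, and non-decreasing in $h$. Put $C_\alpha=\alpha\sin(\pi\alpha)/\pi$ and $\mu(n)=\E[\tau_1\wedge n]$. The strong renewal theorem \cite{GL,Er} (see also \cite[\S8.7]{BGT}) states that, under \eqref{tail},
\begin{equation}\label{srt}
u(n)\sim\frac{C_\alpha}{L(n)\,n^{1-\alpha}}\quad(\alpha<1),\qquad u(n)\sim\frac1{\mu(n)}\quad(\alpha=1).
\end{equation}
In both cases $u$ is regularly varying with index $\alpha-1$ and $n\,u(n)\bar K(n)$ is bounded.

Given a Brownian motion $W$, $b>0$ and $a\in\R$, the continuum partition function \cite{CSZ} is
\[
\bZ_{b,a}(t)=1+\sum_{k\ge1}\int_{0=t_0<t_1<\dots<t_k<t}\ \prod_{i=1}^k(t_i-t_{i-1})^{\alpha-1}\,(b\,\dd W_{t_i}+a\,\dd t_i).
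\]
For $\alpha=1$ it equals $\exp(bW_t+(a-b^2/2)t)$. For $\alpha<1$ the weak coupling regime is
\begin{equation}\label{regime}
\beta_N\,N^{\alpha-\frac12}/L(N)\to\hb>0,\qquad h_N\,N^\alpha/L(N)\to\hh\in\R.
\end{equation}
The function $\tilde L_\alpha$ in \eqref{leading} is such that $L(N)N^{-\alpha}\sim\tilde L_\alpha(1/\beta_N)\beta_N^{2\alpha/(2\alpha-1)}$ when $\hb=1$. Here is the result that we improve.

\begin{theorem}[\cite{CTT}]\label{th:CTT}
Let $\alpha\in(\frac12,1)$. The limit
\[
\bF(\hb,\hh)=\lim_{t\to\infty,\,t\in\N}\frac1t\,\bbE\log\bZ_{C_\alpha\hb,\,C_\alpha\hh}(t)
\]
exists in $[0,\infty)$, is convex in $\hh$, and vanishes exactly for $\hh\le\hc(\hb)=m_\alpha\hb^{2\alpha/(2\alpha-1)}$, where $m_\alpha\in(0,\infty)$. Assume that $K>0$ satisfies \eqref{local}, that $\Lambda$ is finite around $0$, and that:
\begin{itemize}
\item for some $C,c>0$, $|u(n+\ell)/u(n)-1|\le C(\ell/n)^c$ for all large $n$ and $0\le\ell\le cn$;
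\item for some $C>0$, $\gamma>1$, every convex $1$-Lipschitz function of finitely many charges deviates from its median by $x$ or more with probability at most $Ce^{-x^\gamma/C}$ (this holds for bounded charges).
\end{itemize}
Then, in the regime \eqref{regime}, for every $\eta>0$ and all large $N$,
\begin{equation}\label{key}
\bF(\hb,\hh-\eta)\le N\,\F(\beta_N,h_N)\le\bF(\hb,\hh+\eta).
\end{equation}
\end{theorem}

In \cite{CTT} the limits in \eqref{regime} are equalities. This makes no difference, since $L$ may be replaced by any equivalent function and $\F$ is monotone in $h$. Relation \eqref{leading} follows from \eqref{key} by taking $\hb=1$ and $\hh=m_\alpha\pm2\eta$. We use \eqref{key} for one reference model only.

\subsection{The rate of convergence}
Assume that, for some constants $L>0$ and $\delta>1-\alpha$,
\begin{equation}\label{power}
K(n)=L\,n^{-1-\alpha}\big(1+O(n^{-\delta})\big),\qquad K(n)>0\ \text{ for all }n\in\N.
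\end{equation}
The renormalization of the disorder strength involves
\[
R_N=\sum_{n=1}^Nu(n)^2-\frac{C_\alpha^2\,N^{2\alpha-1}}{(2\alpha-1)L^2}=o(N^{2\alpha-1}).
\]

\begin{theorem}[Optimal rate]\label{th:rate}
Let $\alpha\in(\frac12,1)$. Assume \eqref{power} and \eqref{dis}, with $\Lambda$ finite around $0$. For every $H>0$ there are $C,N_0<\infty$ with the following property. If $N\ge N_0$, $0<\hb\le H$, $|\hh|\le H$, and $\beta>0$, $h$ are determined by
\begin{equation}\label{renorm}
\frac1{\sigma(\beta)^2}=\frac{N^{2\alpha-1}}{L^2\hb^2}+R_N,\qquad h=\hh\,LN^{-\alpha},
\end{equation}
then
\begin{equation}\label{rate}
\bF\big(\hb,\hh-CN^{\alpha-1}\big)\le N\,\F(\beta,h)\le\bF\big(\hb,\hh+CN^{\alpha-1}\big).
\end{equation}
\end{theorem}

\begin{corollary}[Expansion of the critical curve]\label{cor}
Under the same assumptions, \eqref{intro} holds with $c_\alpha=\hc(\sqrt{2\alpha-1}/C_\alpha)$. Let $R=\lim_NR_N$ if $\alpha<\frac23$ and $R=0$ otherwise. Then
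\begin{equation}\label{expansion}
h_c(\beta)=m_\alpha\,L^{-\frac1{2\alpha-1}}\Big(\frac{\sigma^2}{1-R\sigma^2}\Big)^{\frac\alpha{2\alpha-1}}\Big(1+O\big(\beta^{\frac{2-2\alpha}{2\alpha-1}}\big)\Big),
\end{equation}
with an extra factor $\log(1/\beta)$ in the error if $\alpha=\frac23$. In particular, for $\alpha<\frac34$,
\[
h_c(\beta)=m_\alpha\,L^{-\frac1{2\alpha-1}}\beta^{\frac{2\alpha}{2\alpha-1}}\Big(1+\frac{\alpha\,\bbE\omega_1^3}{2\alpha-1}\,\beta+o(\beta)\Big).
\]
\end{corollary}

The number of explicit terms in \eqref{expansion} diverges as $\alpha\downarrow\frac12$.

\begin{remark}[Optimality]
One cannot replace $CN^{\alpha-1}$ by $o(N^{\alpha-1})$ in Theorem~\ref{th:rate}. Indeed, obtain $K'$ from $K$ by moving a mass $\epsilon\in(0,K(1))$ from $1$ to $2$. Apply the improved bound to both laws with $\hh=1$ and let $\hb\downarrow0$. This gives $\F_K(0,h)\le\F_{K'}(0,h+o(1/N))$. But $f=\F_K(0,h)$ is of order $1/N$ and solves $\sum_nK(n)e^{-fn}=e^{-h}$. Hence $K'$ reaches the free energy $f$ only at $h+\epsilon f(1+o(1))$, a contradiction.

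This argument concerns the uniform estimate \eqref{rate}. We do not prove that a term of order $N_\beta^{-1}$ is really present in \eqref{intro}, and we have no closed formula for $m_\alpha$.
\end{remark}

\subsection{Further results}

\begin{theorem}[Minimal assumptions]\label{th:min}
Let $\alpha\in(\frac12,1)$ and assume only \eqref{tail} and \eqref{dis}. Then \eqref{key} and \eqref{leading} hold.
\end{theorem}

For example, $K$ may be supported on the perfect squares. By Karamata's Tauberian theorem, \eqref{tail} is necessary for this scaling of the free energy already at $\beta=0$. Assumption \eqref{dis} only asks that the model be defined and the charges be normalized.

\begin{theorem}[The case $\alpha=1$]\label{th:one}
Assume \eqref{tail} with $\alpha=1$, and \eqref{dis}. Then for every $a\in\R$
\[
\lim_{\beta\downarrow0}N_\beta\,\F\big(\beta,a\beta^2/\mu(N_\beta)\big)=\max\{a-\tfrac12,0\}.
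\]
If \eqref{local} holds too, then $h_c(\beta)\sim\beta^2/(4\mu(N_\beta))$.
\end{theorem}

The thresholds $\frac12$ and $\frac14$ differ, so the analogue of \eqref{key} is false at $\alpha=1$.

\subsection{Organization of the paper}
Section~\ref{sec:mom} contains moment estimates on the scale $N$. Theorem~\ref{th:rate} and Corollary~\ref{cor} are proved in Section~\ref{sec:rate}, and Theorems~\ref{th:min} and~\ref{th:one} in Section~\ref{sec:min}. Appendix~\ref{app} contains the renewal estimates. Throughout, $N$ is a large integer, $c$ and $C$ are positive constants which may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$.

\section{Moment estimates}\label{sec:mom}

\subsection{Positive moments}
Put $\varepsilon_N=(\sqrt N\,u(N))^{-1}$, which tends to $0$. By regular variation, for $t>0$ and $\lambda\ge0$,
\begin{equation}\label{kar}
\varepsilon_N^2\sum_{n\le tN}u(n)^2e^{-\lambda n/N}\longrightarrow\int_0^tr^{2\alpha-2}e^{-\lambda r}\,\dd r.
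\end{equation}
We consider independent positive weights $X_i=1+\xi_i$, depending on $N$. For $p\ge2$ we call them \emph{$p$-admissible} if
\[
|\bbE\xi_i|\le C\varepsilon_N/\sqrt N,\qquad\|\xi_i\|_p\le C\varepsilon_N.
\]
If $Y_i$ depends only on $(X_j)_{j<i}$, the inequalities of Burkholder and Minkowski (and Cauchy--Schwarz for the means) give, for a sum of at most $tN$ terms,
\begin{equation}\label{burk}
\Big\|\sum_iY_i\xi_i\Big\|_p^2\le C_t\,\varepsilon_N^2\sum_i\|Y_i\|_p^2.
\end{equation}
With $\E_x$ denoting expectation for the renewal started at $x$, set for $x\le y$
\[
G(x,y)=\E_x\Big[\prod_{i\in\tau\cap(x,y)}X_i\,;\ y\in\tau\Big],\qquad V(x,y)=\E_x\Big[\prod_{i\in\tau\cap[x,y]}X_i\ \Big|\ y\in\tau\Big],
\]
the latter only when $u(y-x)>0$. Expanding the product in the variables $\xi_i$ yields
\begin{equation}\label{volt}
G(x,y)=u(y-x)+\sum_{x<i<y}G(x,i)\,\xi_i\,u(y-i).
\end{equation}

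\begin{lemma}\label{lem:pos}
For $p$-admissible weights and $n\le N$ with $u(n)>0$,
\[
\|G(x,x+n)/u(n)-1\|_p^2\le C\varepsilon_N^2\sum_{k\le n}u(k)^2.
\]
In particular $\|V(x,x+n)\|_p\le C$.
\end{lemma}

\begin{proof}
Let $y(n)=\|G(x,x+n)/u(n)\|_p^2$, and $y(n)=0$ if $u(n)=0$. Regular variation gives
\begin{equation}\label{bridge}
u(i)\,u(n-i)\le C\,u(n)\,u(i\wedge(n-i)).
\end{equation}
By \eqref{burk} and \eqref{volt}, the left side in the lemma is at most $C\varepsilon_N^2\sum_{i<n}y(i)\,u(i\wedge(n-i))^2$. So $y_*=\max_{n\le N}e^{-\lambda n/N}y(n)$ satisfies $y_*\le2+Cy_*\varepsilon_N^2\sum_{k\le N}u(k)^2e^{-\lambda k/N}$. For large $\lambda$, \eqref{kar} gives $y_*\le4$. Thus $y$ is bounded, and the claim follows.
\end{proof}

\begin{remark}[Switching off the disorder]\label{switch}
Let $Y$ be a pinned or free partition function, or a positive linear combination of these. Let $I$ be a union of $r$ disjoint intervals of length at most $N$, and let $\bar Y$ be obtained by setting $X_i=1$ on $I$. Condition on the path outside $I$ and on its first and last weighted points in each interval. This shows that $Y/\bar Y$ is a convex combination of products of at most $r$ independent factors $V(x,y)$ with $y-x\le N$. The coefficients depend only on the weights outside $I$. We write $\bbE_I$ for the average over the weights in $I$.
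\end{remark}

\subsection{Lower tails}
In \cite{CTT} lower tails are controlled by concentration. We use two substitutes, the first in Section~\ref{sec:rate} and the second in Section~\ref{sec:min}.

\begin{lemma}\label{lem:neg}
Suppose that $\alpha<1$, $K(n)\asymp n^{-1-\alpha}$ and $u(n)\asymp n^{\alpha-1}$. For every $q>0$ there is $p$ such that, for $p$-admissible weights with $\|1/X_i\|_p\le C$, one has $\bbE V(x,y)^{-q}\le C$ for $y-x\le N$.
\end{lemma}

\begin{proof}
It suffices to treat $G(0,n)/u(n)$. For $1\le\ell\le n/2$, keep only the paths which jump from $[0,\ell)$ to $(n-\ell,n]$. This gives $G(0,n)\ge cn^{-1-\alpha}U_-U_+$, where $U_-=1+\sum_{0<x<\ell}G(0,x)X_x$ and $U_+$ is its mirror image. By Lemma~\ref{lem:pos}, $\|U_\pm/\sum_{x<\ell}u(x)-1\|_p\le C(\ell/n)^{\alpha-1/2}$. Therefore
\[
\bbP\big(G(0,n)/u(n)<c(\ell/n)^{2\alpha}\big)\le C(\ell/n)^{p(\alpha-1/2)}.
\]
Moreover $G(0,n)/u(n)\ge K(n)/u(n)\ge cn^{-2\alpha}$ always. Take $p(\alpha-\frac12)>2\alpha q$ and sum over dyadic $\ell$.
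\end{proof}

We call the weights \emph{standard} if $X_i=e^{\beta_N\omega_i-\Lambda(\beta_N)+h_N}$ with
\begin{equation}\label{std}
\beta_N\sqrt N\,u(N)\to b>0,\qquad h_NN\,u(N)\to a\in\R.
\end{equation}
For $\alpha<1$ this is \eqref{regime} with $(b,a)=C_\alpha(\hb,\hh)$. By \eqref{dis} and dominated convergence, $\Lambda(\beta)\sim\beta^2/2$ and $(e^{\beta\omega_1-\Lambda(\beta)}-1)/\beta\to\omega_1$ in $L^2$ as $\beta\downarrow0$. Hence $\sigma\sim\beta$ and standard weights are $2$-admissible. The next proof is a stopping argument familiar from the theory of BMO martingales.

\begin{lemma}\label{lem:log}
For standard weights, in the setting of Remark~\ref{switch},
\[
\bbE_I\big[(Y/\bar Y)^2+\log^2(Y/\bar Y)\big]\le C_r.
\]
Consequently $c_r\bar Y^\theta\le\bbE_I[Y^\theta]\le C_r\bar Y^\theta$ for $\theta\in(0,1]$.
\end{lemma}

\begin{proof}
The last claim follows by Jensen's inequality. Since $(\log^-x)^2$ is convex and $\log^+x\le x$, by Lemma~\ref{lem:pos} we only need to bound $\bbE\log^2V$ for $V=V(x,y)$, $y-x\le N$. By \eqref{bridge} the bridge has at most $CNu(N)$ points on average, so $\bbE V\ge c$ by Jensen's inequality.

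Let $\cF_i$ be generated by $(X_j)_{j\le i}$, and let $\cM_i=\bbE[V|\cF_i]/\bbE V$ for $x-1\le i\le y$. Then $\cM_i=\cM_{i-1}(1+p_i\zeta_i)$, where $\zeta_i=X_i/\bbE X_i-1$ and $p_i\in[0,1]$ is predictable. For $i<y$, the ratio $\cM_y/\cM_i$ is an $\cF_i$-measurable convex combination of the variables $V(z,y)/\bbE V(z,y)$, $z>i$. Hence $\bbE[(\cM_y/\cM_i)^2|\cF_i]\le B$ for a constant $B$. Let
\[
Q=\max_i\Big\|\bbE\Big[\sum_{j>i}\sigma^2p_j^2\,\Big|\,\cF_i\Big]\Big\|_\infty.
\]
Fix $i$ and let $T$ be the first $j>i$ with $\cM_j<\cM_i/2$, or $T=\infty$ if there is none. By orthogonality of martingale increments, the terms $j\le T$ contribute at most $4B$. Optional stopping gives $1\le\frac12+(B\,\bbP(T=\infty|\cF_i))^{1/2}$. Thus $Q\le4B+(1-\frac1{4B})Q$, that is $Q\le16B^2$. Expanding the square, $\bbE(\sum_j\sigma^2p_j^2)^2\le2Q^2$.

For $p\in[0,1]$ and $\zeta>-1$ one has $|\log(1+p\zeta)|\le p(|\zeta|+|\log(1+\zeta)|)$ and
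\[
0\le p\zeta-\log(1+p\zeta)=p^2\int_0^\zeta\frac{z\,\dd z}{1+pz}\le p^2\big(\zeta^2+\zeta-\log(1+\zeta)\big).
\]
Since $\log(1+\zeta_j)=\beta_N\omega_j-\Lambda(\beta_N)$, the conditional mean and variance of $\log(1+p_j\zeta_j)$ are $O(\sigma^2p_j^2)$. Doob's decomposition now gives $\bbE\log^2\cM_y\le C(Q+Q^2)$.
\end{proof}

\section{Proof of Theorem \ref{th:rate} and Corollary \ref{cor}}\label{sec:rate}

\subsection{Renewal estimates}
We may assume $1-\alpha<\delta\le\alpha$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:ren}
There is a law $K_*$, satisfying \eqref{power} with constant $L_*=2C_\alpha$, whose renewal function is $u_*(n)=\frac12n^{\alpha-1}$ for $n\ge1$. For $s\in[0,1]$ let $K_s=(1-s)K+sK_*$, with constant $L_s=(1-s)L+sL_*$ and renewal function $u_s$. Uniformly in $s$ and $n\ge1$,
\[
u_s(n)\asymp n^{\alpha-1},\quad L_su_s(n)=C_\alpha n^{\alpha-1}+O(n^{2\alpha-2}),\quad u_s(n)-u_s(n-1)=O(n^{\alpha-2}).
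\]
Moreover there is a sequence $D_s(n)=O(n^{-1-\alpha-\delta})$, with $D_s(0)=0$, such that
\[
w_s(n):=L_s^{-1}\partial_s\big(L_su_s(n)\big)=(u_s*D_s*u_s)(n)=O(n^{2\alpha-2}).
\]
\end{lemma}

\subsection{Proof of Corollary \ref{cor} assuming Theorem \ref{th:rate}}
Take $N=N_\beta$ and $\hb_0=\sqrt{2\alpha-1}/C_\alpha$. By \eqref{Nbeta},
\[
\sigma^{-2}=N^{2\alpha-1}/(L\hb_0)^2+R_N+O(N^{2\alpha-2}).
\]
So \eqref{renorm} holds with $\hb=\hb_0+O(1/N)$, and comparing zero sets in \eqref{rate} gives \eqref{intro}. By Lemma~\ref{lem:ren}, $u(n)^2=C_\alpha^2L^{-2}n^{2\alpha-2}+O(n^{3\alpha-3})$. Hence $R_N=R+O(N^{3\alpha-2})$, with error $O(\log N)$ if $\alpha=\frac23$. Solving for $N$ gives \eqref{expansion}. Finally $\sigma^2=\beta^2+\beta^3\bbE\omega_1^3+O(\beta^4)$.\qed

\subsection{Power counting}
In the rest of this section the renewal has one of the laws $K_s$, and we often omit $s$. It is pinned at $0$ and at a large even integer $M$. The weights $X_i$, $0<i<M$, are $p$-admissible with $\|1/X_i\|_p\le C$, for a large fixed $p$. The other weights equal $1$. Note that $\varepsilon_N\asymp N^{1/2-\alpha}$. Constants may depend on $H$, but not on $M,N,s,\hb,\hh$. Set
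\[
Z=G(0,M),\quad A_i=G(0,i),\quad B_j=G(j,M),\quad\rho_{ij}=A_iB_j/Z,\quad\rho_i=\rho_{ii}.
\]
Under the polymer measure, $X_i\rho_i$ is the probability of a contact at $i$, and $X_iX_j\rho_{ij}K(j-i)$ is the probability of a jump from $i$ to $j$.

For a constant $\lambda\ge1$, to be fixed later, let
\[
g(n)=u(n)e^{-\lambda n/N}\ind_{n\ge1},\qquad J(n)=K(n)(1-e^{-\lambda n/N}).
\]
Then $\sum_nJ(n)\le CN^{-\alpha}$, and $J*u\le C/N$ because $J(n)\le Cn^{-\alpha}/N$. Define
\[
B'_j=N^\alpha\Big(\ind_{j=M}+\sum_{k>j}J(k-j)X_kB_k\Big),\qquad S_j=\xi_jB_j+N^{-\alpha}B'_j,
\]
with $B_j=B_j'=S_j=0$ for $j>M$. The renewal equation for $B$ can be written as
\[
X_jB_j=S_j+\sum_{k>j}K(k-j)e^{-\lambda(k-j)/N}X_kB_k.
\]
Iterating it gives
\begin{equation}\label{source}
X_jB_j=S_j+\sum_kg(k-j)S_k,\qquad\text{that is}\qquad B_j=N^{-\alpha}B_j'+\sum_kg(k-j)S_k.
\end{equation}
The mirror images of $B'_j$ and $S_j$ are denoted by $A_i'$ and $\tilde S_i=\xi_iA_i+N^{-\alpha}A'_i$.

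A \emph{monomial of degree $q$}, for $1\le q\le4$, is a product of $Z^{-q}$, of $q$ factors of type $A_k$ or $A'_k$, and of $q$ factors of type $B_k$ or $B'_k$. We compare monomials with
\[
\pi_i=\bbE\rho_i+N^{20}e^{-\min(i,M-i)/N},\qquad0\le i\le M.
\]
The second term absorbs boundary effects. Its sum over $i$ is bounded uniformly in $M$.

\begin{lemma}\label{lem:count}
There is $\lambda_0$, independent of $\lambda$, with the following property. If $\Phi$ is a monomial of degree $q$, if $0\le k\le l\le M$, and if $k$, $l$ and all indices in $\Phi$ are within distance $d$ of $i$, then
\[
\bbE[\Phi\,G(k,l)]\le Ce^{\lambda_0d/N}N^{(q-1)(\alpha-1)}\,u(l-k)\,\pi_i.
\]
In particular $\pi_{i+1}\asymp\pi_i$.
\end{lemma}

\begin{proof}
Let $n=\max(d,N)$ and switch off the disorder in $I=[i-4n,i+4n]\cap(0,M)$. Let $Y$ be $Z$ or any other factor of $\Phi\,G(k,l)$. By Remark~\ref{switch}, convexity and Lemmas~\ref{lem:pos} and~\ref{lem:neg}, any fixed positive or negative $\bbE_I$-moment of $Y/\bar Y$ is at most $e^{Cn/N}$, with $C$ independent of $\lambda$. The inequalities of H\"older and Jensen give
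\[
\bbE_I[\Phi\,G(k,l)]\le e^{Cn/N}\,\bar\Phi\,u(l-k),\qquad\bar\rho_i\le e^{Cn/N}\,\bbE_I\rho_i.
\]
It remains to bound $\bar\Phi$.

Suppose first that $[i-4n,i+4n]\subset(0,M)$, and let $x=i-4n$. For $|j-i|\le3n$,
\[
\bar A_j=\sum_{y<x}X_yA_y\sum_{z=x}^jK(z-y)\,u(j-z).
\]
Splitting the inner sum at its midpoint shows that it is $\asymp n^\alpha(x-y)^{-\alpha}/(n+x-y)$. Hence $\bar A_j\asymp\bar A_i$, and likewise $\bar B_j\asymp\bar B_i$. The jumps from $[i-n,i)$ to $(i,i+n]$ are mutually exclusive, so $1\ge c\,n^{1-\alpha}\bar\rho_i$. Next, for $|j-i|\le n$,
\[
\bar B_i\ge\sum_{y=i}^{i+n}u(y-i)\sum_{z>i+3n}K(z-y)\bar X_z\bar B_z\ge c\,n^\alpha\sum_{z>i+3n}K(z-j)\bar X_z\bar B_z.
\]
Using $\sum J\le CN^{-\alpha}$ for the terms $z\le i+3n$, we get $\bar B'_j\le C\bar B_i$. Likewise $\bar A_j'\le C\bar A_i$. Thus $\bar\Phi\le C\bar\rho_i^{\,q}\le CN^{(q-1)(\alpha-1)}\bar\rho_i$, as required.

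Suppose now that $\min(i,M-i)\le4n$. On a side where $I$ reaches the boundary we have $\bar A_j=u(j)$, or $\bar B_j=u(M-j)$. The comparisons of $\bar A_j,\bar A'_j$ with $\bar A_i$ and of $\bar B_j,\bar B'_j$ with $\bar B_i$ then hold with $Cn^2$ in place of $C$. Since $\bar\rho_i\le1$, we get $\bar\Phi\le Cn^{16}$. This is covered by the second term of $\pi_i$, which is at least $N^{20}e^{-4n/N}$.
\end{proof}

Put $\lambda_1=\lambda_0+1$. We write $\cO(x)$ for a quantity bounded in absolute value by $Cxe^{\lambda_1d/N}\pi_i$, where $d$ is the largest distance from $i$ of the free indices in the formula.

\subsection{General strategy}
Consider two families of models parametrized by $\hh$, with free energies $F_0$ and $F_1$. We call them \emph{close} if $F_0(\hh)\le F_1(\hh+CN^{\alpha-1})$ and $F_1(\hh)\le F_0(\hh+CN^{\alpha-1})$, for $\hh$ in any given bounded set and $N$ large. It is enough to join them by a path $s\in[0,1]$ along which
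\begin{equation}\label{diff}
|\partial_s\bbE\log Z|\le\frac CN\sum_i\pi_i,\qquad\partial_{\hh}\bbE\log Z\ge\frac c{N^\alpha}\sum_i\pi_i-C_N,
\end{equation}
with $C_N$ independent of $M$. Indeed, traverse the path in either direction while increasing $\hh$ at speed $(C/c)N^{\alpha-1}$. The derivative of $\bbE\log Z$ is then bounded below uniformly in $M$. Divide by $M$ and let $M\to\infty$.

The weights are called \emph{binary} if, for $0<i<M$,
\[
\xi_i=m_i+\sqrt{v_i}\,\chi_i,\qquad|m_i|\le CN^{-\alpha},\quad0\le v_i\le CN^{1-2\alpha},
\]
where the $\chi_i$ are independent symmetric signs and the sequences $m_i,v_i$ are $2$-periodic. We now fix $\lambda\ge\lambda_1+2$ so large that
\begin{equation}\label{contr}
\max_iv_i\,\sum_ng(n)^2e^{\lambda_1n/N}\le\tfrac12.
\end{equation}
Let $r$ be the value of $\rho_i$ at $\xi_i=m_i$. The $\chi_i$-average of $\log Z$ is $\frac12\log(1-v_ir^2)$ plus a term independent of $v_i$. The $\chi_i$-average of $\rho_i^2$ is $r^2+O(v_ir^4)$. With $Q(i,j)=\bbE\rho_{ij}^2$, Lemma~\ref{lem:count} gives
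\begin{equation}\label{mv}
\partial_{m_i}\bbE\log Z=\bbE\rho_i,\qquad\partial_{v_i}\bbE\log Z=-\tfrac12Q(i,i)+\cO(N^{\alpha-2}),\qquad Q(i,j)=\cO(N^{\alpha-1}).
\end{equation}
In all binary families below, $\partial_{\hh}m_i\ge0$, with $\partial_{\hh}m_i\ge cN^{-\alpha}$ for even $i$, and $|\partial_{\hh}v_i|\le CN^{-\alpha}v_i$. So the second half of \eqref{diff} holds for them. By \eqref{mv}, changing the means by $O(1/N)$ and the variances by $O(N^{-\alpha})$ produces a close family.

\subsection{First step: the charges}
Let the weights be independent, each distributed as $e^{\beta\omega_1-\Lambda(\beta)+h}$ with probability $1-s$ and as $e^h(1+\sigma\chi_1)$ with probability $s$. The two laws have the same first two moments. Since $\Lambda$ is finite around $0$, both satisfy our moment assumptions for large $N$.

A superscript $\circ$ will indicate that $X_i$ is set to $1$. Then $Z=Z^\circ(1+\xi_i\rho_i^\circ)$ with $\rho_i^\circ\in[0,1]$. The remainder in the second order Taylor expansion of $\log(1+\xi_i\rho_i^\circ)$ is at most $|\xi_i\rho_i^\circ|^3(1+1/X_i)$. By Lemma~\ref{lem:count},
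\[
|\partial_s\bbE\log Z|\le CN^{\frac32-3\alpha}\sum_i\bbE(\rho_i^\circ)^3\le CN^{-\frac12-\alpha}\sum_i\pi_i^\circ.
\]
Also $\bbE[X_i\rho_i]\ge\bbE[X_i\wedge1]\,\bbE\rho_i^\circ\ge\frac12\bbE\rho_i^\circ$. So \eqref{diff} holds with $\pi_i^\circ$ in place of $\pi_i$. At $s=1$ the weights are binary, with $m_i=h+O(N^{-2\alpha})$ and $v_i=\sigma^2(1+O(N^{-\alpha}))$. Hence the original family is close to the binary one with $m_i=h$ and $v_i=\sigma^2$.

\subsection{Regularity of the averaged contact probabilities}
For binary weights and $0<k<M$ we have the integration by parts formula
\begin{equation}\label{ibp}
\bbE[\xi_kf]=m_k\,\bbE f+v_k\,\tilde\bbE[\partial_kf],\qquad\partial_k=\partial/\partial\xi_k,
\end{equation}
where under $\tilde\bbE$ the sign $\chi_k$ is replaced by a uniform variable on $[-1,1]$. Such a replacement changes a monomial by a bounded factor, so Lemma~\ref{lem:count} still applies. We have $\partial_kZ=A_kB_k$ and, for $k<l$,
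\begin{equation}\label{dB}
\partial_lB_k=G(k,l)B_l,\qquad0\le\partial_lB'_k\le2N^\alpha\sum_{k<z\le l}J(z-k)\,G(z,l)\,B_l.
\end{equation}
A derivative falling on $1/Z$ raises the degree by one, and $v_kN^{\alpha-1}\le CN^{-\alpha}$. This gives the basic rule: \emph{if the other factors depend on $\xi_k$ only through $Z$, then $\xi_k$ counts as $N^{-\alpha}$, and $S_k$ counts as $N^{-\alpha}B_k$.}

\begin{lemma}\label{lem:reg}
For binary weights and $0\le i<M$ the following hold.
\begin{enumerate}
\item $\bbE\rho_{i+1}-\bbE\rho_i=\cO(N^{-\alpha})$.
\item If $n\le N$ and $(v_k)$ is $n$-periodic, then $Q(i,j+n)-Q(i,j)=\cO(n^\alpha/N)$ for all $j\ge i$.
\item If $K=K_*$ and $\varkappa=\sum_{n\ge1}(-1)^nu_*(n)^2$, then
\[
(1-\varkappa v_{i+1})^2Q(i+1,i+1)-(1-\varkappa v_i)^2Q(i,i)=\cO(1/N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le n\le N$ we have
\begin{equation}\label{grad}
\sum_r|g(r)-g(r-n)|\,e^{(\lambda_1+1)r/N}\le Cn^\alpha.
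\end{equation}
Indeed, the terms $r\le2n$ contribute $O(n^\alpha)$, and each further term is $O(nr^{\alpha-2})$ by Lemma~\ref{lem:ren}.

(1) By the basic rule, $\bbE[A_iS_k/Z]=\cO(N^{-\alpha})$ for $k>i$. Then \eqref{source} and \eqref{grad} give $\bbE\rho_{i,i+1}-\bbE\rho_i=\cO(N^{-\alpha})$. By symmetry the same bound holds for $\bbE\rho_{i,i+1}-\bbE\rho_{i+1}$.

(2) Fix $i$, and let $\Psi=A_i^2/Z^2$ and $y_j=Q(i,j)=\bbE[B_j^2\Psi]$. We claim that, for $i<k<l$,
\begin{equation}\label{SS}
\bbE[S_k^2\Psi]=v_ky_k+\cO(N^{-1-\alpha}),\qquad\bbE[S_kS_l\Psi]=\cO\big(N^{-2\alpha}u(l-k)\big).
\end{equation}
For $k<M$ the first relation follows from $\xi_k^2=v_k+2m_k\xi_k-m_k^2$ and the basic rule. For $k=M$ all its terms are $\cO(N^{-1-\alpha})$, because $S_M=B_M=N^{-\alpha}B'_M$.

For the second relation, expand $S_kS_l$ and apply \eqref{ibp} to each explicit $\xi_k$ and $\xi_l$. Degree two gives a factor $N^{\alpha-1}$. The site $k$ gives a factor $N^{-\alpha}$ by the basic rule. The site $l$ gives $N^{-\alpha}$ too, unless $\partial_l$ falls on a factor $B_k$ or $B'_k$. In that case, by \eqref{dB} and $J*u\le C/N$, it gives at most $Cv_l(u(l-k)+N^{\alpha-1})$. Since $N^{\alpha-1}\le Cu(l-k)e^{(l-k)/N}$, we obtain \eqref{SS}.

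Squaring the second identity in \eqref{source}, we find for $j\ge i$
\begin{equation}\label{ladder}
y_j=\sum_kg(k-j)^2v_ky_k+e_j,\qquad e_j=2\sum_{k<l}g(k-j)g(l-j)\,\bbE[S_kS_l\Psi]+\cO(1/N).
\end{equation}
Next, for $n\le N$,
\[
\sum_{k<l}\big|g(k)g(l)-g(k-n)g(l-n)\big|\,u(l-k)\,e^{\lambda_1l/N}\le Cn^\alpha N^{2\alpha-1}.
\]
To see this, change one factor $g$ at a time and use \eqref{grad}, together with
\[
\sum_{l>k}g(l)u(l-k)e^{\lambda_1l/N}\le CN^{2\alpha-1}\quad(k\ge1),\qquad\sum_{k<l}g(k-n)u(l-k)\le CN^{2\alpha-1}e^{l/N}.
\]
With \eqref{SS}, this gives
\begin{equation}\label{ej}
e_{j+n}-e_j=\cO(n^\alpha/N).
\end{equation}
If $(v_k)$ is $n$-periodic, then $y_{j+n}-y_j$ solves the equation in \eqref{ladder} with source $e_{j+n}-e_j$. By \eqref{contr}, the operator in that equation has norm at most $\frac12$ for the supremum norm with weight $e^{-\lambda_1(j-i)/N}$. This proves (2).

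(3) Since $g$ is now decreasing on $\N$, the numbers $\gamma(n)=\sum_{r\ge0}(-1)^rg(n+1+r)^2$, $n\ge0$, satisfy
\[
0\le\gamma(n)\le g(n+1)^2,\qquad\gamma(n)+\gamma(n+1)=g(n+1)^2.
\]
So \eqref{ladder} can be rewritten as
\[
(1+\gamma(0)v_j)\,y_j=e_j+\sum_{n\ge0}\gamma(n)\,(v_{j+n}y_{j+n}+v_{j+n+1}y_{j+n+1}).
\]
From $j=i$ to $j=i+1$ the right side changes by $e_{i+1}-e_i+\sum_n\gamma(n)v_{i+n}(y_{i+n+2}-y_{i+n})$. This is $\cO(1/N)$ by \eqref{ej}, part (2) and \eqref{contr}. Also $\gamma(0)=-\varkappa+O(1/N)$, because the polylogarithm $\sum_nn^{2\alpha-2}z^n$ is analytic at $z=-1$. Therefore
\[
(1-\varkappa v_i)\,Q(i,i)=(1-\varkappa v_{i+1})\,Q(i,i+1)+\cO(1/N).
\]
By symmetry $(1-\varkappa v_{i+1})Q(i+1,i+1)=(1-\varkappa v_i)Q(i,i+1)+\cO(1/N)$, and (3) follows.
\end{proof}

\subsection{Second step: the renewal}
We use the law $K_s$ and binary weights with $m_i=\hh L_sN^{-\alpha}$ and $v_i=v$, where $v=v(s)$ is the value of $\sigma^2$ given by \eqref{renorm} for $K_s$. Thus $L_s^2(v^{-1}-\sum_{n=1}^Nu_s(n)^2)$ does not depend on $s$, whence
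\begin{equation}\label{dv}
L_s^2\,\partial_s(v/L_s^2)=-2v^2\Sigma,\qquad\Sigma=\sum_{n=1}^Nu(n)w(n)=O(N^{2\alpha-1}).
\end{equation}

We first differentiate with the variables $\xi_i/L_s$ held fixed. By \eqref{volt}, $L_sZ$ is a polynomial in these variables and in the numbers $L_su_s(n)$, $n\ge1$. Using $w=u*D*u$, and \eqref{volt} again,
\[
\partial_s\log(L_sZ)=\frac1Z\sum_{i<j}(\xi_iA_i+\ind_{i=0})\,w(j-i)\,(\xi_jB_j+\ind_{j=M})=\sum_{i<j}D(j-i)X_iX_j\rho_{ij}.
\]
Split $D(n)$ into $D(n)e^{-\lambda n/N}$ and $D(n)(1-e^{-\lambda n/N})$. In expectation, the second part contributes $\cO(1/N)$ for each $i$. For $n\le N$ this is because $\sum n|D(n)|<\infty$. For $n>N$ the second part is at most $CN^{-\delta}J(n)$ in absolute value, which gives $CN^{-\alpha-\delta}\bbE[A_iB'_i/Z]$. In the first part we insert \eqref{source} and its mirror image, and obtain
\begin{equation}\label{short}
\sum_i\sum_{n\ge1}w(n)\,e^{-\lambda n/N}\,\bbE[\tilde S_iS_{i+n}/Z].
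\end{equation}
We claim that, with $j=i+n$,
\begin{equation}\label{claim}
\bbE[\tilde S_iS_j/Z]=-v^2u(n)\,Q(i,i)+\cO\big(N^{-2\alpha}+N^{1-3\alpha}u(n)(n/N)^{1/2}\big).
\end{equation}

Let $0<i<j<M$. Apply \eqref{ibp} at $i$ and $j$, and note that $\partial_i\partial_j\rho_{ij}=2\rho_{ij}\rho_i\rho_j-\rho_{ij}^2G(i,j)$. This gives
\[
\bbE[\tilde S_iS_j/Z]=-v^2\,\tilde\bbE[\rho_{ij}^2G(i,j)]+\cO(N^{-2\alpha}).
\]
For $n>N$, \eqref{claim} now follows from Lemma~\ref{lem:count}. For $n\le N$ we make three replacements.
\begin{itemize}
\item We replace $\tilde\bbE$ by $\bbE$. By the mean value theorem in $\xi_i,\xi_j$, this costs $u(n)\,\cO(\sqrt v\,N^{2\alpha-2})$.
\item We replace $G(i,j)$ by $u(n)$. By \eqref{volt} and the basic rule, this costs
\[
\sum_{i<k<j}u(k-i)u(j-k)\,\cO(1/N)=u(n)\,\cO(n^\alpha/N).
\]
\item We replace $Q(i,j)$ by $Q(i,i)$. By Lemma~\ref{lem:reg}(2), this costs $u(n)\,\cO(n^\alpha/N)$.
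\end{itemize}
Each cost is $u(n)\,\cO(N^{\alpha-1}(n/N)^{1/2})$, which proves \eqref{claim}. If $i=0$ or $j\ge M$, both $\bbE[\tilde S_iS_j/Z]$ and $Q(i,j)$ are $\cO(N^{-2\alpha})$, and only the third replacement is needed.

In \eqref{short}, the errors from \eqref{claim} add up, for each $i$, to at most
\[
C\pi_i\sum_ne^{-n/N}\big(N^{-2\alpha}n^{2\alpha-2}+N^{\frac12-3\alpha}n^{3\alpha-\frac52}\big)\le C\pi_i/N.
\]
Moreover $\sum_nu(n)w(n)e^{-\lambda n/N}=\Sigma+O(N^{3\alpha-2})$, and $v^2N^{3\alpha-2}Q(i,i)=\cO(1/N)$. So \eqref{short} equals
\[
\sum_i\big(-v^2\Sigma\,Q(i,i)+\cO(1/N)\big).
\]
On the other hand, by \eqref{mv} and \eqref{dv}, the change in the law of $\xi_i/L_s$ contributes $\sum_i(v^2\Sigma\,Q(i,i)+\cO(1/N))$. The main terms cancel, which is the reason for the choice \eqref{renorm}. Bounded terms, such as $\partial_s\log L_s$, are absorbed by $\pi_0/N$. Hence \eqref{diff} holds, and the families at $s=0$ and $s=1$ are close.

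\subsection{Third step: the lattice spacing}
From now on the renewal has law $K_*$. In terms of the Riemann zeta function, put $R_*=\frac14\zeta(2-2\alpha)$. Classical formulas give
\[
R_N=R_*+O(N^{2\alpha-2}),\qquad\varkappa=(2^{2\alpha-1}-1)R_*.
\]
So the family reached in the second step is close to the binary family with constant parameters
\begin{equation}\label{ref}
m=\hh L_*N^{-\alpha},\qquad v^{-1}=N^{2\alpha-1}/(L_*\hb)^2+R_*.
\end{equation}
Let $f_N(\hh)$ be $N$ times the free energy of \eqref{ref}. For even $N$, we move the disorder to the even sites along the path
\[
m_i=(1+s(-1)^i)\,m,\qquad\frac{v_i}{1-\varkappa v_i}=(1+s(-1)^i)\,\tilde v,\qquad\tilde v=\frac v{1-\varkappa v}.
\]
Since $\partial_sv_i=(-1)^i\tilde v(1-\varkappa v_i)^2$, relation \eqref{mv} gives
\[
\partial_s\bbE\log Z=\sum_{0<i<M}(-1)^i\Big(m\,\bbE\rho_i-\frac{\tilde v}2(1-\varkappa v_i)^2Q(i,i)+\cO(N^{\alpha-2})\Big).
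\]
Grouping consecutive terms and using Lemma~\ref{lem:reg}(1) and (3), we obtain \eqref{diff}.

At $s=1$ the variables $\xi_i$ vanish for odd $i$. Since $u_*(2n)=2^{\alpha-1}u_*(n)$ for $n\ge1$, \eqref{volt} shows that $Z$ is $2^{\alpha-1}$ times the partition function of size $M/2$ with variables $2^{\alpha-1}\xi_{2i}$. These have mean $2^\alpha m$, and their variance $v'$ satisfies
\[
\frac1{v'}=2^{1-2\alpha}\Big(\frac1v+\varkappa\Big),\qquad\text{that is}\qquad\frac1{v'}-R_*=2^{1-2\alpha}\Big(\frac1v-R_*\Big).
\]
These are exactly the parameters \eqref{ref} for $N/2$. Hence
\[
f_N(\hh-CN^{\alpha-1})\le f_{N/2}(\hh)\le f_N(\hh+CN^{\alpha-1}).
\]
Apply this at the scales $2N,4N,\dots,2^kN$. The shifts form a geometric series, so
\[
f_{2^kN}(\hh-CN^{\alpha-1})\le f_N(\hh)\le f_{2^kN}(\hh+CN^{\alpha-1})\qquad\text{for all }k.
\]
Finally, \eqref{ref} is a pinning model with charges $\pm1$, with $e^h=1+m$ and $e^h\tanh\beta=\sqrt v$. Theorem~\ref{th:CTT} applies to it and gives $f_{2^kN}\to\bF(\hb,\cdot)$ as $k\to\infty$. Together with the first two steps, this proves \eqref{rate}.\qed

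\section{Proof of Theorems \ref{th:min} and \ref{th:one}}\label{sec:min}

We now assume only \eqref{tail}, with $\alpha\in(\frac12,1]$, and \eqref{dis}. The weights are standard, as in \eqref{std}, and $\bZ=\bZ_{b,a}$. The \emph{blocks} are $I_j=[jN,(j+1)N)$ for $j\in\N_0$, and $t$ is a positive integer. We set
\[
Z(x,n)=\E_x\Big[\prod_{i\in\tau\cap[x,n)}X_i\Big],\qquad Z(n)=Z(0,n),
\]
so that $Z(x,n)=1$ for $x\ge n$. Constants $c,C$ do not depend on $t$, but the required size of $N$ may.

\subsection{Finite volume estimates}
The convergence in the next lemma is proved in \cite{CSZ} under \eqref{local}. We recall the argument to show that \eqref{srt} is enough.

\begin{lemma}\label{lem:conv}
For $\theta\in(0,1]$, $\bbE Z(tN)^\theta\to\bbE\bZ(t)^\theta$ and $\bbE\log Z(tN)\to\bbE\log\bZ(t)$. Moreover
\begin{equation}\label{conc}
\log\bbE\bZ(t)^\theta\le\theta\,\bbE\log\bZ(t)+C\theta^2t.
\end{equation}
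\end{lemma}

\begin{proof}
Expand
\[
Z(tN)/X_0=1+\sum_{k\ge1}\ \sum_{0=n_0<n_1<\dots<n_k<tN}\ \prod_{j=1}^ku(n_j-n_{j-1})\,\xi_{n_j}.
\]
By iterating \eqref{burk}, a $k$-linear sum with kernel $f$ has squared $L^2$ norm at most $(C_t\varepsilon_N^2)^k\sum f^2$. By \eqref{kar} with large $\lambda$, this is at most $e^{\lambda t}2^{-k}$ for the $k$-th term above. So it suffices to treat finitely many $k$.

The kernel $\prod_j(u(n_j-n_{j-1})/u(N))$, as a step function of $(n_j/N)_j$, converges in $L^2$ to $\prod_j(t_j-t_{j-1})^{\alpha-1}$. Indeed, the convergence is locally uniform off the diagonals, whose neighborhoods are negligible by \eqref{kar}. Approximate the limit in $L^2$ by linear combinations of indicators of products of disjoint intervals. For such kernels the sums converge jointly in law, because $u(N)\sum_{i\le rN}\xi_i$ converges to $bW_r+ar$ in finite-dimensional distributions. Hence $Z(tN)\to\bZ(t)$ in law. Lemma~\ref{lem:log} provides uniform integrability.

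Let $\Delta_j$, $0\le j<t$, be the martingale increments of $\log Z(tN)$ obtained by revealing one block at a time. In the definition of $\Delta_j$ we may replace $\log Z$ by $\log(Z/\bar Z)$, with the disorder switched off in $I_j$. By Lemma~\ref{lem:log} and Jensen's inequality, the conditional expectation of $\Delta_j^2+e^{\Delta_j}$ given the earlier blocks is at most $C$. Since $e^{\theta x}\le1+\theta x+\theta^2(x^2+e^x)$, we get \eqref{conc} for $Z(tN)$, and then for $\bZ(t)$.
\end{proof}

\begin{lemma}\label{lem:super}
For $\theta\in(0,1]$, $N\ge N_0(t)$ and all $k\in\N$,
\[
\bbE\log Z(ktN)\ge k\big(\bbE\log Z(tN)+\log(c/t)\big),\qquad\bbE Z(ktN)^\theta\ge\big((c/t)\,\bbE Z(tN)^\theta\big)^k.
\]
\end{lemma}

\begin{proof}
For $x\in I_0$, let $Z^*(x)$ be $Z(x,tN)$ restricted to the paths that visit $I_t$. If the last point before $tN$ is $tN-1-d$, this event has conditional probability $1-\bar K(d+N)/\bar K(d)$. This is at least $c/t$ for all $0\le d\le tN$: use monotonicity for $d\le N/2$, and uniform convergence in \eqref{tail} otherwise. So $Z^*(x)\ge(c/t)Z(x,tN)$.

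Now $Z(x,tN)$ has the law of $Z(tN-x)$, and the average of $Z(tN)$ over its last $x$ weights is at most $CZ(tN-x)$. For concave increasing $\phi$, Jensen's inequality gives $\bbE\phi(Z^*(x))\ge\bbE\phi((c/t)Z(tN))$.

Restrict $Z(jtN)$ to the paths visiting $I_t,I_{2t},\dots,I_{jt}$. The ratio of the restricted partition functions for $j+1$ and $j$ is a convex combination of translates of the $Z^*(x)$. Its coefficients depend only on the weights before $jtN$. Both claims follow by concavity.
\end{proof}

For a measure $\nu$ on $\N_0$ write $\nu Z=\sum_x\nu(x)Z(x,tN)$. Let $\Theta_N(t)=\sup_\nu\bbE(\nu Z)^\theta<\infty$, the supremum being over probability measures. Decomposing at the first renewal point in $[jtN,\infty)$ for each $j$ gives
\begin{equation}\label{sub}
\bbE Z(ktN)^\theta\le\Theta_N(t)^k.
\end{equation}

\begin{lemma}\label{lem:start}
For $\theta\in(0,1]$, $\limsup_N\Theta_N(t)\le Ct^3\max_{r\in\{0,\dots,t\}}\bbE\bZ(r)^\theta$.
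\end{lemma}

\begin{proof}
Split $\nu$ into its restrictions to $I_0,\dots,I_{t-2}$ and to $[(t-1)N,\infty)$, and use $(x+y)^\theta\le x^\theta+y^\theta$. The last piece contributes at most $C$. For a piece $\nu$ supported in $I_j$, switch off the disorder in $I=I_j\cup I_{j+1}$. By Lemma~\ref{lem:log} this changes $\theta$-moments by a bounded factor, in both directions. We have
\[
\nu\bar Z=\sum_x\nu(x)\sum_{y\in I,\,y\ge x}u(y-x)\sum_{z\ge(j+2)N}K(z-y)\,Z(z,tN).
\]
Fix $\gamma\in(0,\frac12)$. If $y-x\ge\gamma N$, then $u(y-x)\le C\gamma^{-1}u(y-jN)$ for large $N$. So these terms add up to at most $C\gamma^{-1}\bar Z(jN,tN)$. The remaining terms form $\nu'Z$, where $\nu'$ is a deterministic measure of mass at most $\bar K(N/2)\sum_{n\le\gamma N}u(n)\le C\sqrt\gamma$. Altogether,
\[
\Theta_N(t)\le Ct\,\gamma^{-\theta}\max_{r\le t}\bbE Z(rN)^\theta+Ct\,\gamma^{\theta/2}\,\Theta_N(t).
\]
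Choose $\gamma$ so that $Ct\gamma^{\theta/2}=\frac12$.
\end{proof}

\subsection{The free energy}
Let $f=\lim_t\frac1t\bbE\log\bZ(t)$. Thus $f=\bF(\hb,\hh)$ if $\alpha<1$, and $f=a-b^2/2$ if $\alpha=1$. We claim that
\begin{equation}\label{fe}
N\,\F(\beta_N,h_N)\longrightarrow\max\{f,0\}.
\end{equation}
The lower bound follows from $\F\ge0$ and Lemmas~\ref{lem:conv} and~\ref{lem:super}. For the upper bound we use small moments, as Nakashima \cite{Na} does for directed polymers. By Jensen's inequality and \eqref{sub}, $N\F(\beta_N,h_N)\le(\theta t)^{-1}\log\Theta_N(t)$. Lemma~\ref{lem:start} and \eqref{conc} yield
\[
\limsup_NN\,\F(\beta_N,h_N)\le\frac{\log(Ct^3)}{\theta t}+\frac1t\max_{r\le t}\bbE\log\bZ(r)+C\theta.
\]
Let $t\to\infty$ and then $\theta\downarrow0$.

\subsection{A criterion for delocalization}
We call $(b,a)$ \emph{tame} if
\[
\sup_{t\in\N}\ t^{-1}\,\bbE\bZ_{b,a}(t)^\theta<\infty\qquad\text{for all }\theta\in\big(0,\tfrac1{1+\alpha}\big).
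\]

\begin{proposition}\label{crit}
\begin{enumerate}
\item If \eqref{local} holds and $\F(\beta_N,h_N)=0$ for infinitely many $N$, then $(b,a)$ is tame.
\item If $(b,a')$ is tame for some $a'>a$, then $\F(\beta_N,h_N)=0$ for all large $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use the rare stretch strategy of \cite{BG,GT}. Fix $\theta<1/(1+\alpha)$ and $\alpha'>\alpha$ with $\theta<1/(1+\alpha')$. Then $K(n)\ge cn^{-1-\alpha'}$ for $n\ge n_0$. Fix $N$ with $\F(\beta_N,h_N)=0$.

Let $P_n=u(n)V(0,n)$, with $P_n=0$ if $u(n)=0$. Let $\ell=n+n_0$, and let $x\ge1$ be such that $p=\bbP(P_n\ge x)>0$. Call the interval $[j\ell,j\ell+n]$ good if its copy of $P_n$ is at least $x$. Keep only the paths that jump from the end of each good interval to the start of the next one. The law of large numbers and Jensen's inequality give
\[
0=\F(\beta_N,h_N)\ge\frac p\ell\Big(\log(cx)-(1+\alpha')\log\frac\ell p\Big).
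\]
Thus $p\le C\ell x^{-1/(1+\alpha')}$, and $\bbE P_n^\theta\le C\ell$. As $Z(n)\le\sum_{k<n}P_k$, we get $\bbE Z(n)^\theta\le Cn^2$ for all $n\ge1$. If $N\ge N_0(t)$, Lemma~\ref{lem:super} forces $\bbE Z(tN)^\theta\le t/c$. Now let $N\to\infty$.

(2) Choose $\gamma\in(0,1)$ so small that $a''=(a-(1-\gamma)a')/\gamma$ is negative. Write $h_N=(1-\gamma)h'_N+\gamma h''_N$, where $h_N'$ and $h_N''$ correspond to $a'$ and $a''$ in \eqref{std}. Choose $\theta'<1/(1+\alpha)$ so close to $1/(1+\alpha)$ that
\[
\frac1\theta:=\frac{1-\gamma}{\theta'}+\gamma<1+\alpha.
\]

Start the renewal from a law $\nu$ on $I_0$. Let $T_0$ be its starting point and $T_1<T_2<\dots$ its first points in the subsequently visited blocks. Define
\[
Y_k(\nu,j)=\E_\nu\Big[\prod_{i\in\tau,\,i<T_k}X_i\,;\ T_k\in I_j\Big],\qquad\Gamma_k=\sup_\nu\sum_j\bbE\,Y_k(\nu,j)^\theta.
\]
On $\{T_k\in I_j\}$ the product involves only the blocks before $I_j$. Decompose according to the block of $T_k$ and condition on the earlier blocks. This gives $\Gamma_{k+l}\le\Gamma_k\Gamma_l$. Also $\bbE Z(tN)^\theta\le\sum_k\Gamma_k$ for all $t$. So $\F(\beta_N,h_N)=0$ as soon as $\Gamma_1<\infty$ and $\Gamma_k<1$ for one $k$. We estimate $\bar\Gamma_k=\limsup_N\Gamma_k$.

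\emph{Long steps.} Take $\alpha'<\alpha$ with $\kappa=(1+\alpha')\theta-1>0$. Conditioning on the last point in $I_0$ and using Potter's bounds, for $r\ge2$ we have
\[
\P_\nu(T_1\ge rN)\le\bar K((r-1)N)/\bar K(N)\le Cr^{-\alpha'}.
\]
Moreover $\bbE Y_1(\nu,j)\le C\,\P_\nu(T_1\in I_j)$ by Lemma~\ref{lem:pos}. H\"older's inequality gives $\sum_{r\le j<2r}\bbE Y_1(\nu,j)^\theta\le Cr^{1-\theta-\alpha'\theta}$ for all $r\ge1$. Summing dyadically,
\begin{equation}\label{long}
\sum_{j\ge\ell}\bbE\,Y_1(\nu,j)^\theta\le C\ell^{-\kappa},\qquad\ell\in\N.
\end{equation}
In particular $\bar\Gamma_1<\infty$.

\emph{Short steps.} We spend the gap $a'-a$ through H\"older's inequality, in the spirit of \cite{BdH,CTT}. With primes referring to $h_N'$ and $h_N''$, we have $Y_k\le(Y_k')^{1-\gamma}(Y_k'')^\gamma$. Hence
\[
\bbE Y_k^\theta\le\big(\bbE(Y'_k)^{\theta'}\big)^{(1-\gamma)\theta/\theta'}\big(\bbE Y_k''\big)^{\gamma\theta}.
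\]
Since $Y'_k(\nu,j)\le\sum_x\nu(x)Z'(x,jN)$, tameness and Lemma~\ref{lem:start} bound the first factor by $Cj^4$ for large $N$, uniformly in $\nu$. The variable $|\tau\cap I_0|$ has mean $U\asymp Nu(N)$ and second moment at most $2U^2$. By the Paley--Zygmund inequality, $\E\,e^{h_N''|\tau\cap I_0|}\le1-c$. Since $T_{l+2}\ge T_l+N$, the renewal property gives $\bbE Y''_k\le(1-c)^{\lfloor k/2\rfloor}$. Therefore
\begin{equation}\label{shortsteps}
\limsup_N\ \sup_\nu\ \bbE\,Y_k(\nu,j)^\theta\le Cj^4e^{-ck},\qquad j,k\ge1.
\end{equation}

\emph{Conclusion.} If $T_k\ge k\ell N$, one of the first $k$ steps advances by at least $\ell$ blocks. Cut before and after that step, and use \eqref{long} and \eqref{shortsteps}. For all $k,\ell\ge1$ we get
\[
\bar\Gamma_k\le C(k\ell)^5e^{-ck}+C\ell^{-\kappa}\sum_{l=0}^{k-1}\bar\Gamma_l\,\bar\Gamma_{k-1-l}.
\]
Suppose that $\bar\Gamma_k\ge1$ for all $k$. By sub-multiplicativity, $r=\lim_k\frac1k\log\bar\Gamma_k$ exists in $[0,\infty)$. Taking $\ell=\lceil e^{ck/10}\rceil$ gives $r\le\max\{-c/2,\ r-c\kappa/10\}$, which is absurd. So $\bar\Gamma_k<1$ for some $k$.
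\end{proof}

\subsection{Proof of Theorem \ref{th:min}}
Let $\hh<\hh'<\hc(\hb)$. By Theorem~\ref{th:CTT}, the model with law $K_*$ and charges $\pm1$ has zero free energy in the regime $(\hb,\hh')$, for large $N$. By Proposition~\ref{crit}(1), the pair $C_\alpha(\hb,\hh')$ is tame. Tameness is a property of the continuum model only. So Proposition~\ref{crit}(2) applies to our model: $\F(\beta_N,h_N)=0$ for large $N$ whenever $\hh<\hc(\hb)$.

This is the upper bound in \eqref{key} when $\bF(\hb,\hh+\eta)=0$. The lower bound is trivial when $\bF(\hb,\hh-\eta)=0$. By convexity, $\bF(\hb,\cdot)$ is strictly increasing on $[\hc(\hb),\infty)$, so the remaining cases follow from \eqref{fe}. As noted after Theorem~\ref{th:CTT}, \eqref{key} implies \eqref{leading}.\qed

\subsection{Proof of Theorem \ref{th:one}}
By \eqref{Nbeta} and \eqref{srt}, $\beta^2N_\beta\sim\mu(N_\beta)^2$. Along any sequence $\beta\downarrow0$, the choice $N=N_\beta$, $h=a\beta^2/\mu(N_\beta)$ thus satisfies \eqref{std} with $b=1$. The first claim is \eqref{fe}. Next,
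\[
\bbE\bZ_{1,a}(t)^\theta=\exp\big(\theta t\,(a-\tfrac{1-\theta}2)\big).
\]
Since $1/(1+\alpha)=\frac12$, the pair $(1,a)$ is tame if and only if $a\le\frac14$. By Proposition~\ref{crit}, for small $\beta$ the free energy vanishes if $a<\frac14$ and, under \eqref{local}, is positive if $a>\frac14$. This proves \eqref{one}.\qed

\appendix
\section{Proof of Lemma \ref{lem:ren}}\label{app}

We write $\hat f(z)=\sum_{n\ge0}f(n)z^n$.

\subsection{The reference law}
With $u_*(0)=1$, the ratios $u_*(n+1)/u_*(n)$ increase strictly to $1$, and $\sum_nu_*(n)=\infty$. By Kaluza's theorem \cite{Ka}, $u_*$ is the renewal function of a probability law $K_*>0$.

The function $\hat u_*=1+\frac12\mathrm{Li}_{1-\alpha}$ is analytic off $[1,\infty)$ and equals $\frac12\Gamma(\alpha)(1-z)^{-\alpha}+O(1)$ near $1$, see \cite[Theorem VI.7]{FS}. It has no zero in the closed unit disc, where it equals $1/(1-\hat K_*)$. Thus
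\[
1-\hat K_*(z)=\frac2{\Gamma(\alpha)}(1-z)^\alpha+O(|1-z|^{2\alpha})
\]
in a $\Delta$-domain at $1$. By the transfer theorem \cite[Theorem VI.3]{FS}, the remainder has coefficients $O(n^{-1-2\alpha})$. Hence $K_*(n)=2C_\alpha n^{-1-\alpha}(1+O(n^{-\alpha}))$.

\subsection{A convolution bound}
Let $y(n)=O(n^{\alpha-1})$ and $y(n)-y(n-1)=O(n^{\alpha-2})$. Let $f(n)=O(n^{-1-\gamma})$, with $0<\gamma\ne1$ and $\sum_nf(n)=0$. Then
\begin{equation}\label{conv}
(y*f)(n)=O\big(n^{\alpha-1-\min(\gamma,1)}\big),
\end{equation}
as one sees by bounding each term in
\[
(y*f)(n)=\sum_{k\le n/2}f(k)\big(y(n-k)-y(n)\big)-y(n)\sum_{k>n/2}f(k)+\sum_{n/2<k\le n}f(k)\,y(n-k).
\]
If $\gamma>1$, then $y*f$ is summable with sum zero, because $\hat y(z)\hat f(z)=O((1-z)^{1-\alpha})$ as $z\uparrow1$.

\subsection{The renewal functions}
Let $\phi_s(n)=\ind_{n=0}-K_s(n)$ and $b_s=L_s\Gamma(1-\alpha)/\alpha$. The coefficients of $\hat\phi_s-b_s(1-z)^\alpha$ are $O(n^{-1-\alpha-\delta})$ and have sum zero. Since $\alpha+\delta>1$, \eqref{conv} shows that $\psi_s=(1-z)^{-\alpha}\hat\phi_s$ has coefficients $O(n^{\alpha-2})$ and that $\psi_s(1)=b_s$. By aperiodicity, $\psi_s$ has no zero in the closed unit disc.

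By Wiener's lemma there is a polynomial $P$ such that the coefficients of $1-P\psi_s$ have $\ell^1$ norm less than $\frac12$. The $n$-th coefficient of $(1-P\psi_s)^k$ is then $O(k2^{-k}(n/k)^{\alpha-2})$, because one of the $k$ indices in the convolution is at least $n/k$. Summing over $k$, the function $1/\psi_s$ has coefficients $O(n^{\alpha-2})$. The same $P$ works for nearby values of $s$, so the bound is uniform by compactness.

Now $\hat u_s=(1-z)^{-\alpha}/\psi_s$. Applying \eqref{conv} to $1/\psi_s-1/b_s$, with $\gamma=1-\alpha$, gives the expansion of $L_su_s(n)$. Together with $u_s\ge K_s>0$, it yields $u_s(n)\asymp n^{\alpha-1}$. The increments of $u_s$ are the coefficients of $(1-z)^{1-\alpha}/\psi_s$, hence they are $O(n^{\alpha-2})$.

\subsection{The derivative in $s$}
Set
\[
D_s=K_*-K+\frac{L_*-L}{L_s}\,(\phi_s-\phi_s*\phi_s).
\]
Then $D_s(0)=0$ and $\sum_nD_s(n)=0$. Also $\hat u_s^2\hat D_s=\partial_s\hat u_s+\frac{L_*-L}{L_s}(\hat u_s-1)$, which is the identity for $w_s$.

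For $k\le n/2$ we have $\phi_s(n-k)=-L_sn^{-1-\alpha}(1+O(k/n+n^{-\delta}))$. Moreover $\sum_{k<n/2}\phi_s(k)=O(n^{-\alpha})$ and $\sum_{k<n/2}k|\phi_s(k)|=O(n^{1-\alpha})$. As $\delta\le\alpha$, this gives $(\phi_s*\phi_s)(n)=O(n^{-1-\alpha-\delta})$. The terms of order $n^{-1-\alpha}$ in $D_s$ cancel, so $D_s(n)=O(n^{-1-\alpha-\delta})$. By \eqref{conv}, $u_s*D_s$ is $O(n^{\alpha-2})$ and has sum zero. A second application of \eqref{conv} gives $w_s(n)=O(n^{2\alpha-2})$.\qed

\end{document}
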